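\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathrm M}
\newcommand{\N}{\mathrm N}
\newcommand{\T}{\mathrm T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\Mbar}{\overline{\mathcal M}}
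\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ehr}{Ehr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Local saturation and magic positivity]{Local saturation and magic positivity\\ of Snapper polynomials for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li proved that the Snapper polynomial of a zonotopal class of a matroid is magic positive, and that the same holds if the weight of each supported flat is at least its capacity. We prove that the weight need only cover the part of the capacity that the smaller supported flats do not supply. This condition, local saturation, is necessary and sufficient for magic positivity to persist under restricting to flats and increasing the weights. It holds for all ample classes with nonnegative weights, on wonderful varieties and on $\Mbar_{0,n}$, and for all graph associahedra. Their $h^*$-polynomials are therefore real-rooted.

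We also determine when all minors of a class with nonnegative weights are magic positive. For a Minkowski sum of coordinate simplices, all faces are magic positive if and only if the simplex faces are. In contrast, deciding whether a single such polytope is magic positive is $\#\mathsf P$-hard.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Snapper \cite{Sna}, the Euler characteristic of the $q$th power of a line bundle on a projective variety is a polynomial in $q$. We study a strong positivity property of such polynomials. A polynomial $f$ of degree $d$ is \emph{magic positive} if
\[
 f(q)=\sum_{i=0}^d m_i\,q^i(1+q)^{d-i},\qquad m_i\ge0 .
\]
In that case its \emph{$h^*$-polynomial} $(1-t)^{d+1}\sum_{q\ge0}f(q)t^q$ has only real zeros, by work of Br\"and\'en \cite[Theorem 4.2]{Bra}; see also \cite[Corollary 4.5]{BJM}.

Let $\M$ be a loopless matroid on $E$. Larson, Li, Payne and Proudfoot \cite{LLPP} constructed a $K$-ring $K(\M)$ with an Euler characteristic, generated by line bundle classes $\cL_F$ indexed by flats. A \emph{weight} is an integer-valued function $\omega$ on the flats of rank at least $2$. Its Snapper polynomial is
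\[
 \chi_{\M,\omega}(q)=\chi\big(\M,\cL_\omega^{\otimes q}\big),\qquad \cL_\omega=\bigotimes_F\cL_F^{\otimes\omega_F}.
\]
We write $\cS$ for the support of $\omega$. Unless stated otherwise, we assume $\omega\ge0$. For a Boolean matroid, $\chi_{\M,\omega}$ is the Ehrhart polynomial of the generalized permutohedron $\sum_F\omega_F\Delta_F$, where $\Delta_F=\conv\{e_i:i\in F\}$. The problem of deciding when $\chi_{\M,\omega}$ is magic positive goes back to Ferroni and Higashitani \cite[Problem 4.23]{FH} and to Eur; see \cite[Problems 1.1 and 1.2]{LLYZ}.

The main theorem of Li \cite{Li} gives magic positivity for \emph{zonotopal} classes, those for which $\cS$ consists of lines. Li extends it to \emph{saturated} classes, in which each $F\in\cS$ has weight at least its \emph{capacity} $\kappa_F=\rk F-1$. Other results allow small weights on large flats, provided that the support has a special shape. Avila, Ferroni and Morales \cite{AFM} treat Pitman--Stanley polytopes. Thawinrak \cite[Theorem 1]{Tha} treats a family that includes the preorder polytopes of Athanasiadis and Chapoton \cite{AC}. Liu, Liu, Yan and Zhang \cite[Corollary 3.8]{LLYZ} treat supports of ``generalized preorder type'' in any matroid. They also give a sufficient condition for weighted graph associahedra, and settle the case of forests.

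Our first result places no restriction on the shape of the support. A tuple $k=(k_F)$ of nonnegative integers, indexed by the flats of rank at least $2$, is \emph{dragon Hall--Rado} if
\begin{equation}\label{eq:dhr}
 \sum_{F\in J}k_F\le \rk\Big(\bigcup_{F\in J}F\Big)-1\qquad\text{for every nonempty set $J$ of such flats.}
\end{equation}
For a set $\cG$ of flats, let $\rho(\cG)$ be the maximum of $|k|=\sum_Fk_F$ over the dragon Hall--Rado tuples supported on $\cG$.

\begin{definition}
For $F\in\cS$, put $\cS_{<F}=\{G\in\cS:G\subsetneq F\}$. The \emph{residual capacity} of $F$ is
\[
 \kappa^\circ_F=\kappa_F-\rho(\cS_{<F}).
\]
The weight $\omega$ is \emph{locally saturated} if $\omega_F\ge\kappa_F^\circ$ for every $F\in\cS$.
\end{definition}

For a Boolean matroid, $\kappa_F^\circ+1$ is the number of connected components of the hypergraph $\cS_{<F}$ on the vertex set $F$.

\begin{theorem}\label{thm:main}
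If $\omega$ is locally saturated, then $\chi_{\M,\omega}$ is magic positive, and its $h^*$-polynomial is real-rooted. More precisely, the following are equivalent.
\begin{enumerate}
\item The weight $\omega$ is locally saturated.
\item For every flat $F$ and every weight $\omega'\ge\omega$ with support $\cS$, the Snapper polynomial of the restriction of $\omega'$ to $\M|F$ is magic positive.
\end{enumerate}
\end{theorem}

Being zonotopal and being saturated are both preserved by the two operations in (2). The theorem says that local saturation is the weakest sufficient condition with this property.

We deduce the positivity from a more general statement. Call $F\in\cS$ \emph{filled} if some dragon Hall--Rado tuple $k\le\omega$, supported on flats contained in $F$, has $|k|=\kappa_F$. Call $\omega$ \emph{spanning} if some dragon Hall--Rado tuple $k\le\omega$ has $|k|=\rho(\cS)$. A weight is locally saturated exactly when all its supported flats are filled, and it is then spanning (Lemma~\ref{lem:filled}).

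\begin{theorem}\label{thm:general}
Suppose that $\omega$ is spanning, and that every $F\in\cS$ either is filled or satisfies $\omega_F\ge\kappa_F-1$. Then $\chi_{\M,\omega}$ is magic positive.
\end{theorem}

The preorder theorems of \cite{Tha,LLYZ} are cases in which a single tuple fills all supported flats at once, by restriction. Here each flat may use its own tuple. The case in which every supported flat satisfies $\omega_F\ge\kappa_F-1$ is \cite[Corollary 2.6]{LLYZ}. The bound $\kappa_F-1$ cannot be lowered to $\kappa_F-2$. The example that shows this (Example~\ref{ex:counter}) also refutes the expectation in \cite[Section 6]{Tha} that a sum of simplices $\conv(\{0\}\cup\{e_i:i\in I\})$ containing $(1,\dots,1)$ is magic positive.

\begin{corollary}\label{cor:families}
The following are magic positive, and so have real-rooted $h^*$-polynomials.
\begin{enumerate}
\item Every class $\cL_\omega$ with $\omega\ge0$ and positive weights on all lines. For realizable $\M$, this includes every ample class with $\omega\ge0$.
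\item Every line bundle $\bigotimes_S\cL_S^{\otimes y_S}$ on $\Mbar_{0,n}$ with $y\ge0$ and $y_S\ge1$ for $|S|=3$. Here $S\subseteq[n-1]$, $|S|\ge3$, and $\cL_S$ is the pullback of the $n$th cotangent line from $\Mbar_{0,S\cup\{n\}}$. This includes every ample bundle with $y\ge0$.
\item The graph associahedron of every graph, with any positive integer weights.
\item Every lattice polytope $\sum_{S\subseteq[n]}y_S\Delta_S$ with $n\ge4$, $y\ge0$, and $y_S\ge1$ for $|S|=3$.
\end{enumerate}
\end{corollary}

Next we turn to minors. For flats $G\subseteq F$, define a weight on $(\M|F)/G$ by
\[
 \omega_G^F(H)=\sum_{K\subseteq F,\ K\vee G=H}\omega_K
 \qquad(G\subseteq H\subseteq F,\ \ \rk H\ge\rk G+2).
\]
We call these weights the \emph{minors} of $\omega$.

\begin{theorem}\label{thm:minors}
All minors of $\omega$ have magic positive Snapper polynomials if and only if every minor supported on a single flat is saturated.

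In particular, let $P=\sum_Sy_S\Delta_S$ with $y_S\in\Z_{\ge0}$. Then all faces of $P$ are magic positive if and only if no face is a translate of $a\Delta_S$ with $0<a<|S|-1$.
\end{theorem}

Thus such a polytope is magic positive whenever it has no triangular face. This applies to every flag nestohedron.

The conditions above are not necessary for one class to be magic positive: the polytope $\Delta_{123}+\Delta_{124}$ has Ehrhart polynomial $(1+q)^3$ \cite[Section 6]{Li}. Li leaves open a complete characterization in terms of the capacities and of a second family of ranks, the demands. For Boolean matroids these numbers are computable in polynomial time. Our last result shows that no efficient characterization exists, in these or any other terms, unless $\#\mathsf P$ problems can be solved in polynomial time.

\begin{theorem}\label{thm:hard}
Given sets $S_1,\dots,S_\ell\subseteq[n]$ and positive integers $y_1,\dots,y_\ell$ in binary, deciding whether $\sum_iy_i\Delta_{S_i}$ is magic positive is $\#\mathsf P$-hard under polynomial-time Turing reductions.
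\end{theorem}

We do not settle whether the $h^*$-polynomial is real-rooted for \emph{every} nonnegative weight.

The proof of Theorem~\ref{thm:general} writes $\chi_{\M,\omega}$ as a positive integral of products of linear forms $q+\theta$ with $0\le\theta\le1$. Like \cite{LLYZ,Tha}, it begins by separating multiplicities at most $1$ from higher ones. The main new step is Lemma~\ref{lem:prices}, which extends to coloured bases the partition of an independence complex by internal activity \cite{Bjo}. That lemma borrows the idea of least equilibrium prices from assignment markets \cite{DGS}.

\section{Preliminaries}

\subsection{Euler characteristics}
Write $t^{(k)}=t(t+1)\cdots(t+k-1)/k!$, so that $(1-x)^{-t}=\sum_kt^{(k)}x^k$. Let $\cD$ be the set of dragon Hall--Rado tuples supported on $\cS$.

\begin{theorem}[{\cite[Corollary 7.5]{LLPP}}]\label{thm:llpp}
For every weight $\omega$, possibly with negative entries,
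\[
 \chi_{\M,\omega}(q)=\sum_{k\in\cD}\ \prod_{F\in\cS}(\omega_Fq)^{(k_F)} .
\]
\end{theorem}

For $\omega\ge0$, this polynomial has degree $\rho(\cS)$. We will often use the identity
\begin{equation}\label{eq:hockey}
 \sum_{k=0}^{e}t^{(k)}=\binom{t+e}{e}=\prod_{j=1}^e\frac{t+j}{j}.
\end{equation}

\subsection{Matroids and Dilworth truncations}
We use three standard facts; see \cite{Edm,Oxl,Sch}.
\begin{itemize}
\item[(M1)] (Rado.) Let $I$ be independent in a matroid, let $A_1,\dots,A_n$ be subsets of the ground set, and let $k\in\Z_{\ge0}^n$. There are pairwise disjoint sets $J_a\subseteq A_a\setminus I$ with $|J_a|=k_a$ and $I\cup\bigcup_aJ_a$ independent if and only if
\[
 \rk\Big(I\cup\bigcup_{a\in U}A_a\Big)\ge|I|+\sum_{a\in U}k_a\qquad\text{for all }U\subseteq[n].
\]
\item[(M2)] A basis has maximum weight if and only if no single exchange increases its weight.
\item[(M3)] (Edmonds.) The intersection of the base polytopes of two matroids on the same set has integral vertices.
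\end{itemize}

For each $F\in\cS$, take a set $\Omega_F$ of $\omega_F+\kappa_F$ copies of $F$. The \emph{content} of a subset $X\subseteq\bigsqcup_F\Omega_F$ is the tuple $(|X\cap\Omega_F|)_F$. The right side of \eqref{eq:dhr} is nonnegative, increasing and submodular on nonempty sets. By Edmonds' construction \cite{Edm}, the subsets with content in $\cD$ are therefore the independent sets of a matroid $\T$, the Dilworth truncation along these copies. The rank of $\bigcup_{F\in\cG}\Omega_F$ in $\T$ is $\rho(\cG)$. In particular, both $\Omega_F$ and $\bigcup_{G\subseteq F}\Omega_G$ have rank $\kappa_F$.

We fix a set $Z_\omega$ consisting of $\omega_F$ copies of each $F\in\cS$, and let $Z_{\le F}$ be the set of its elements that are copies of flats contained in $F$. Then
\begin{equation}\label{eq:closure}
\begin{aligned}
 F\text{ is filled}&\iff\cl_\T(Z_{\le F})=\cl_\T(\Omega_F),\\
 \omega\text{ is spanning}&\iff Z_\omega\text{ spans }\T .
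\end{aligned}
\end{equation}

\subsection{Magic positivity}
Let $\cC_d$ be the closed convex cone generated by the polynomials $q^i(1+q)^{d-i}$ for $0\le i\le d$, and let $\cC_d=\{0\}$ for $d<0$. We have $\cC_d\,\cC_e\subseteq\cC_{d+e}$, and $aq+b\in\cC_1$ whenever $0\le b\le a$. A nonzero element of $\cC_d$ has no real root below $-1$.

For $f$ of degree $d$, the \emph{magic transform} $m(f;y)=(1-y)^df(y/(1-y))$ equals $\sum_im_iy^i$. It is multiplicative, it sends $aq+b$ to $b+(a-b)y$, and $m_d=(-1)^df(-1)$.

\section{Magic positivity of locally saturated classes}

\subsection{Filled flats}

\begin{lemma}\label{lem:filled}
The weight $\omega$ is locally saturated if and only if every $F\in\cS$ is filled. In that case $\omega$ is spanning.
\end{lemma}

\begin{proof}
If $k$ fills $F$, then $\kappa_F=|k|\le\omega_F+\rho(\cS_{<F})$, so $\omega_F\ge\kappa_F^\circ$.

Conversely, let $\omega$ be locally saturated, and assume by induction that all flats in $\cS_{<F}$ are filled. By \eqref{eq:closure}, the copies of these flats in $Z_\omega$ span all their copies. So there is $k\in\cD$ supported on $\cS_{<F}$ with $k\le\omega$ and $|k|=\rho(\cS_{<F})$. The tuple $k+\kappa_F^\circ e_F$ has total $\kappa_F$. It satisfies \eqref{eq:dhr}, because the right side is at least $\kappa_F$ whenever $F\in J$. Hence it fills $F$. The last assertion follows from \eqref{eq:closure}.
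\end{proof}

\subsection{A factorization of coloured independence polynomials}

\begin{lemma}\label{lem:prices}
Let $\N$ be a matroid of rank $d$ on $Z$, and let $A_1,\dots,A_n\subseteq Z$. Let $\cX$ be the set of pairs $(I,k)$, with $I\subseteq Z$ and $k\in\Z_{\ge1}^n$, for which there are pairwise disjoint sets $J_a\subseteq A_a\setminus I$ with $|J_a|=k_a$ and $I\cup\bigcup_aJ_a$ independent. Put $\theta_0=1$. Then
\begin{equation}\label{eq:coloured}
 \sum_{(I,k)\in\cX}q^{|I|}\prod_{a=1}^n\theta_a^{k_a-1}
\end{equation}
is a sum of products of exactly $d-n$ factors, each equal to $q$ or to some $q+\theta_a$ with $0\le a\le n$. In particular, it lies in $\cC_{d-n}$ for all $\theta\in[0,1]^n$.
\end{lemma}

\begin{proof}
Put $A_0=Z$ and $\widehat Z=\{(j,a):0\le a\le n,\ j\in A_a\}$. We say that $e=(j,a)$ lies \emph{over} $\bar e=j$ and has \emph{colour} $c(e)=a$. Fix real numbers $w(e)$, for $e\in\widehat Z$, that are linearly independent over $\Q$.

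A \emph{completion} of an independent set $I$ is a set $\sigma\subseteq\widehat Z$ that projects bijectively onto $B\setminus I$ for some basis $B\supseteq I$. The completions of $I$ are the bases of a matroid, obtained from $\N/I$ by replacing each element with parallel copies. The \emph{type} of $\sigma$ is the vector counting its elements of colours $1,\dots,n$. Since $A_0=Z$, a pair $(I,k)$ with $k\ge1$ lies in $\cX$ exactly when $I$ has a completion of type $k$. Let $\sigma(I,k)$ be the unique such completion of maximum $w$-weight.

\smallskip
\emph{Step 1: least prices.}
A \emph{price vector} is a vector $p\in\R^{\{0,\dots,n\}}$ with $p_0=0$. It assigns to $e$ the \emph{value} $v_p(e)=w(e)+p_{c(e)}$. For a basis $B$ and $e,f\in\widehat Z$, write $e\to_Bf$ if $\bar e\in B$ and $(B\setminus\{\bar e\})\cup\{\bar f\}$ is a basis. This includes the case $\bar f=\bar e\in B$. Call $e$ \emph{stable} for $(p,B)$ if
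\[
 \bar e\in B,\qquad\text{and}\qquad v_p(e)\ge v_p(f)\ \text{ whenever }e\to_Bf.
\]
This notion does not involve $I$. By (M2), a completion of $I$ with underlying basis $B$ has maximum total value among all completions of $I$ if and only if all its elements are stable.

Fix $(I,k)\in\cX$. Let $\sigma=\sigma(I,k)$, with underlying basis $B$, and let $\Pi$ be the set of price vectors for which all elements of $\sigma$ are stable.

The set $\Pi$ is nonempty. Indeed, apply (M3) to the matroid of completions and the partition matroid that prescribes the number of elements of each colour. It shows that $\sigma$ maximizes $w$ on the part of the base polytope of the former where the type is $k$. Linear programming duality gives multipliers $p_1,\dots,p_n$ for these $n$ equations such that $\sigma$ maximizes $v_p$ on the whole base polytope. (This is a case of weight splitting \cite{Fra}.)

The set $\Pi$ is cut out by the inequalities
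\[
 p_{c(e)}-p_{c(f)}\ge w(f)-w(e)\qquad(e\in\sigma,\ e\to_Bf),
\]
so it is closed, and stable under coordinatewise minimum. It is bounded below, because $\sigma$ has an element $e$ of each colour $a\ge1$, and $e\to_B(\bar e,0)$. Hence $\Pi$ has a least element $p(I,k)$.

When $e\to_Bf$ and $v_p(e)=v_p(f)$, we speak of a \emph{tight arc} from $c(e)$ to $c(f)$ with \emph{tail} $e$. A vector $p\in\Pi$ is the least element if and only if
\begin{equation}\label{eq:reach}
 \text{every colour reaches $0$ along tight arcs with tails in $\sigma$.}
\end{equation}
Indeed, summing the inequalities along such a path from $a$ gives $p'_a\ge p_a$ for all $p'\in\Pi$. Conversely, if some colours do not reach $0$, then all their prices can be lowered by the same small amount without leaving $\Pi$.

\smallskip
\emph{Step 2: the tree of a price vector.}
Let $\Gamma_p$ be the bipartite multigraph whose vertices are the colours and the elements of $v_p(\widehat Z)$, with one edge for each $e\in\widehat Z$, joining $c(e)$ to $v_p(e)$. In the alternating sum of the values around a cycle the prices cancel, which gives a rational linear relation among the $w(e)$. So $\Gamma_p$ is a forest. If it is a tree, root it at the colour $0$. For $a\ge1$, let $\tau_a$ be the first edge on the path from $a$ to the root, and put $T_p=\{\tau_1,\dots,\tau_n\}$. The element $\tau_a$ has colour $a$, and $T_p$ depends on $p$ alone.

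Suppose that \eqref{eq:reach} holds. A tight arc between distinct colours is a walk of length two in $\Gamma_p$, so $\Gamma_p$ is a tree. Take a path of tight arcs from $a$ to $0$ that repeats no colour. If it left a colour $b$ by a tail other than $\tau_b$, the walk would enter a branch below $b$. It could then reach the root only by returning to $b$, which is impossible. Hence all tails of the path lie in $T_p$, and the first is $\tau_a$. In particular, $T_p\subseteq\sigma$.

Call a pair $(p,B)$ \emph{admissible} if $\Gamma_p$ is a tree, the elements of $T_p$ are stable and lie over $n$ distinct elements of $B$, and every colour reaches $0$ along tight arcs with tails in $T_p$. We have shown that $p(I,k)$ and the basis underlying $\sigma(I,k)$ form an admissible pair.

\smallskip
\emph{Step 3: the partition of $\cX$.}
Let $(p,B)$ be admissible, and let $\overline T\subseteq B$ be the projection of $T_p$. At most one stable element lies over any $j\in B\setminus\overline T$. Indeed, two such elements would have the same value, so they would be two edges at the same value vertex of $\Gamma_p$. One of them would join that vertex to a child $b$. It would then equal $\tau_b$, contrary to $j\notin\overline T$. Let $B^+$ be the set of $j\in B\setminus\overline T$ over which there is a stable element, and call that element $(j,a(j))$.

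For $S\subseteq B^+$, put
\[
 I=B\setminus(\overline T\cup S),\qquad \sigma=T_p\cup\{(j,a(j)):j\in S\},
\]
and let $k\ge1$ be the type of $\sigma$. Then $\sigma$ is a completion of $I$ with stable elements, so it has maximum value. On completions of type $k$, value and weight differ by a constant, so $\sigma=\sigma(I,k)$. By \eqref{eq:reach}, $p=p(I,k)$. Thus $(I,k)$ determines $(p,B,S)$. By Step 2, every element of $\cX$ arises in this way.

The pair corresponding to $(p,B,S)$ contributes $q^{d-n-|S|}\prod_{j\in S}\theta_{a(j)}$ to \eqref{eq:coloured}. Summing over $S$ shows that \eqref{eq:coloured} equals
\[
 \sum_{(p,B)\text{ admissible}}q^{\,d-n-|B^+|}\prod_{j\in B^+}\big(q+\theta_{a(j)}\big).\qedhere
\]
\end{proof}

\subsection{The Euler characteristic as an integral}

\begin{lemma}\label{lem:series}
In $\R[q][[x]]$,
\begin{equation}\label{eq:series}
 (1-x)^{-q}=(1+qx)+qx\sum_{n\ge1}(1+q)^n
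 \int_{0\le\theta_1\le\dots\le\theta_n\le1}(1-\theta_n)\prod_{a=1}^n\frac{x}{1-\theta_ax}\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
We have $(1-x)^{-q}=1+qx\int_0^1(1-sx)^{-q-1}\,ds$ and
\[
 (1-sx)^{-q-1}=\exp\Big((1+q)\int_0^s\frac{x\,d\theta}{1-\theta x}\Big).
\]
Expand the exponential as a sum of integrals over $0\le\theta_1\le\dots\le\theta_n\le s$, and then integrate over $s$.
\end{proof}

\begin{proposition}\label{prop:cone}
Let $\N$ be a matroid of rank $d$ whose ground set is partitioned into classes $Y_F$, for $F\in\cS$. Assume that the independence of a set $X$ depends only on its content $(|X\cap Y_F|)_F$, and let $\cD(\N)$ be the set of contents of independent sets. Let $Z$ be a spanning set of $\N$, and put $z_F=|Z\cap Y_F|$. Suppose that for each $F$ there is a set $A_F\subseteq Z$ with $\cl_\N(A_F)=\cl_\N(Y_F)$. Then
\[
 \sum_{k\in\cD(\N)}\ \prod_F(z_Fq)^{(k_F)}\in\cC_d .
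\]
\end{proposition}

\begin{proof}
Take a variable $x_F$ for each class, and write $x_j=x_F$ for $j\in Y_F$. For a power series in these variables, let $\langle\,\cdot\,\rangle$ denote the sum of the coefficients of the monomials $x^k$ with $k\in\cD(\N)$. The polynomial in question is $\big\langle\prod_{j\in Z}(1-x_j)^{-q}\big\rangle$.

Apply \eqref{eq:series} to each factor and expand. A term of the expansion is specified by the set $X\subseteq Z$ of factors in which $1+qx_j$ is not chosen, together with an integer $n_j\ge1$ for each $j\in X$. Put $n=\sum_jn_j$, and let $F_1,\dots,F_n$ list the class of each $j\in X$ exactly $n_j$ times. The term is
\begin{equation}\label{eq:term}
 q^{|X|}(1+q)^n\int_{[0,1]^n}\Psi(q,\theta)\,d\mu(\theta),
\end{equation}
where $\mu$ is a finite positive measure independent of $q$, and
\[
 \Psi(q,\theta)=\Big\langle\prod_{j\in X}x_j\prod_{j\in Z\setminus X}(1+qx_j)\prod_{a=1}^n\frac{x_{F_a}}{1-\theta_ax_{F_a}}\Big\rangle .
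\]
It vanishes unless $X$ is independent and $n\le d$, so assume both.

Expanding $\Psi$ gives the sum of $q^{|I|}\prod_a\theta_a^{k_a-1}$ over those $I\subseteq Z\setminus X$ and $k\in\Z_{\ge1}^n$ for which the content of $X\cup I$ plus $\sum_ak_ae_{F_a}$ lies in $\cD(\N)$. Since independence depends only on content, this condition says that $X\cup I$ extends to an independent set by adding pairwise disjoint sets $J_a\subseteq Y_{F_a}\setminus(X\cup I)$ of sizes $k_a$. By (M1), the existence of such an extension is unchanged if each $Y_{F_a}$ is replaced by a set with the same closure. We may thus replace it by $A_{F_a}$.

Therefore $\Psi$ is the polynomial \eqref{eq:coloured} for the matroid $(\N|Z)/X$ and the sets $A_{F_a}\setminus X$. This matroid has rank $d-|X|$, because $Z$ spans $\N$. By Lemma~\ref{lem:prices}, $\Psi(q,\theta)\in\cC_{d-|X|-n}$ for every $\theta\in[0,1]^n$. Hence \eqref{eq:term} lies in $\cC_d$.
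\end{proof}

\subsection{Magic positivity of the Euler characteristic}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $d=\rho(\cS)$, and let $\cH$ be the set of supported flats that are not filled. A flat with $\omega_F\ge\kappa_F$ is filled, so $\omega_F=\kappa_F-1$ for $F\in\cH$. We split the sum in Theorem~\ref{thm:llpp} according to the set $\cK=\{F\in\cH:k_F=\kappa_F\}$, and show that each part lies in $\cC_d$.

Fix $\cK\subseteq\cH$, and let $K=\bigcup_{F\in\cK}(\Omega_F\setminus Z_\omega)$. This set consists of $\kappa_F$ copies of each $F\in\cK$. If it is dependent in $\T$, the part is empty. Otherwise, let $\N$ be the restriction of $\T/K$ to the union of the classes
\[
 Y_F=\Omega_F\quad(F\notin\cH),\qquad Y_F=\Omega_F\cap Z_\omega\quad(F\in\cH).
\]
For $F\in\cK$, the elements of $Y_F$ are loops of $\N$. For $F\in\cH\setminus\cK$, the class $Y_F$ has exactly $\kappa_F-1$ elements. So the tuples in our part are obtained by adding the content of $K$ to the elements of $\cD(\N)$, and the part equals
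\[
 \prod_{F\in\cK}(\omega_Fq)^{(\kappa_F)}\cdot\sum_{k\in\cD(\N)}\ \prod_F(\omega_Fq)^{(k_F)} .
\]
The first factor is a positive multiple of a product of $|K|$ linear forms $\omega_Fq+i$ with $0\le i\le\kappa_F-1=\omega_F$. It therefore lies in $\cC_{|K|}$.

For the second factor, apply Proposition~\ref{prop:cone} with $Z=Z_\omega$, taking $A_F=Z_{\le F}$ for $F\notin\cH$ and $A_F=Y_F$ for $F\in\cH$. Its hypotheses hold by \eqref{eq:closure}, since equality of closures is preserved by contraction and restriction. The rank of $\N$ is $d-|K|$, so the second factor lies in $\cC_{d-|K|}$.
\end{proof}

\begin{remark}
For locally saturated $\omega$ we have $\cH=\varnothing$, and the term \eqref{eq:term} with $X=\varnothing$ is the independence polynomial of $\T|Z_\omega$. So the magic vector of $\chi_{\M,\omega}$ is bounded below, entry by entry, by the $h$-vector of this matroid. For zonotopal classes all other terms vanish, and we recover the formula of \cite{Li}.
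\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
A supported line is always filled.

(1) Let $F\in\cS$ have basis $b_0,\dots,b_{\kappa_F}$. Any $s\ge1$ of the lines $\cl\{b_0,b_i\}$ span a flat of rank $s+1$, so these lines fill $F$. For realizable $\M$ and a line $F$, the wonderful variety contains a copy of the wonderful variety $\mathbb P^1$ of $\M|F$ on which $\cL_\omega$ has degree $\omega_F$. Ampleness thus forces $\omega_F\ge1$.

(2) By \cite[Section 5]{Li}, the Snapper polynomial is $\chi_{\M,\omega}$ for the graphic matroid of $K_{n-1}$, with weight $y_S$ on the clique $S$. Fix distinct $a,b\in S$. Any $s\ge1$ of the triangles $\{a,b,c\}$ with $c\in S\setminus\{a,b\}$ have rank $s+1$, so these triangles fill the clique $S$. For $|S|=3$, the number $y_S$ is the degree on a boundary curve whose four branches carry the three points of $S$ and all the remaining points. So it is positive for an ample bundle.

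(3) The polytope is $\sum_Sy_S\Delta_S$, where $S$ ranges over the vertex sets that induce connected subgraphs. A spanning tree of $S$ fills $S$.

In these three cases, Lemma~\ref{lem:filled} and Theorem~\ref{thm:general} apply.

(4) Triples satisfy $y_S\ge\kappa_S-1$. For $s\ge4$, the $s-1$ triples $\{1,2,3\},\dots,\{1,2,s\}$ and $\{1,3,4\}$ satisfy \eqref{eq:dhr}. After relabelling, this shows that every supported set of size at least $4$ is filled and that the weight is spanning. Apply Theorem~\ref{thm:general}.
\end{proof}

\section{Restrictions, minors and faces}

If a weight $\omega$ is supported on a single flat $F$, then its Snapper polynomial is $\binom{\omega_Fq+\kappa_F}{\kappa_F}$ by \eqref{eq:hockey}. As observed in \cite[Section 6]{Li}, this is magic positive exactly when $\omega_F\ge\kappa_F$, since otherwise it has the root $-\kappa_F/\omega_F<-1$. Both converses below reduce to this obstruction.

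\begin{proof}[Proof of Theorem~\ref{thm:main}]
The residual capacity of $F$ depends only on the part of the support inside $F$. So local saturation is preserved by the operations in (2). Hence (1) implies (2), by Lemma~\ref{lem:filled} and Theorem~\ref{thm:general}. Taking $F=E$ and $\omega'=\omega$ gives the first assertion.

Suppose that $\omega_F<\kappa^\circ_F$ for some $F\in\cS$. Restrict to $\M|F$, and multiply the weights on $\cS_{<F}$ by a positive integer $N$. Call the resulting Snapper polynomial $\chi_N$; it has degree $\kappa_F$. Put $e=\rho(\cS_{<F})$. If $k\in\cD$ is supported on $\cS_{<F}$ and $|k|=e$, then $k+je_F\in\cD$ exactly when $0\le j\le\kappa_F^\circ$. Theorem~\ref{thm:llpp} and \eqref{eq:hockey} therefore give
\[
 \lim_{N\to\infty}N^{-e}\chi_N(q)=V\,q^e\binom{\omega_Fq+\kappa_F^\circ}{\kappa_F^\circ}
\]
for a constant $V>0$. The limit has a root below $-1$, so it is not in the closed cone $\cC_{\kappa_F}$. Thus $\chi_N$ is not magic positive for large $N$.
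\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minors}]
The condition on minors is necessary by the single-flat case. A minor of a minor is a minor. For sufficiency it is thus enough, by Theorem~\ref{thm:main}, to show that the condition implies that $\omega$ is locally saturated.

Suppose that $\omega_F<\kappa_F^\circ$ for some $F\in\cS$. Choose $k\in\cD$ supported on $\cS_{<F}$ with $|k|=\rho(\cS_{<F})$. Call a nonempty set $J\subseteq\cS_{<F}$ \emph{full} if equality holds in \eqref{eq:dhr}. By maximality of $|k|$, every member of $\cS_{<F}$ lies in a full set. By submodularity, the union of two intersecting full sets is full. So the maximal full sets partition $\cS_{<F}$, and their joins $C_1,\dots,C_s\subseteq F$ satisfy
\[
 \sum_{i=1}^s(\rk C_i-1)=|k|=\kappa_F-\kappa_F^\circ .
\]
Choose a flat $G_i$ of corank one in each $C_i$, and let $G$ be the join of the $G_i$. Then $\rk G\le\kappa_F-\kappa_F^\circ$. Every $K\in\cS_{<F}$ lies in some $C_i$, so $\rk(K\vee G)\le\rk G+1$, and $K$ does not contribute to $\omega_G^F$. Hence $\omega_G^F$ is supported on the top flat alone. Its weight is $\omega_F$, and its capacity is $\kappa_F-\rk G\ge\kappa_F^\circ>\omega_F$. This minor is not saturated, a contradiction.

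Now let $\M$ be Boolean. Consider a linear functional whose superlevel sets on the coordinates form the chain $\varnothing=G_0\subsetneq\dots\subsetneq G_s=E$. On $\Delta_K$ it is minimized along $\Delta_{K\setminus G_{i-1}}$, where $i$ is least with $K\subseteq G_i$. So the corresponding face of $P$ is, up to translation, the product of the polytopes of the minors $\omega_{G_{i-1}}^{G_i}$. Every minor occurs as a face, since we may take all other steps of the chain to be single elements. Magic positivity is preserved by products, and the assertion on faces follows.
\end{proof}

\begin{example}
The polytope $\Delta_{01}+\Delta_{02}+\Delta_{03}+\Delta_{0123}$ is locally saturated, hence magic positive, although a translate of $\Delta_{123}$ is one of its facets. Theorem~\ref{thm:main} therefore applies to more polytopes than the criterion on faces.
\end{example}

\begin{example}
Nonnegativity of the weights cannot be dropped from Corollary~\ref{cor:families}(1). Let $\M$ be uniform of rank $3$ on $7$ elements. Its wonderful variety is the blowup of $\mathbb P^2$ at the $21$ intersection points of $7$ general lines. Put weight $16$ on each line of $\M$ and weight $-225$ on $E$. This class is the restriction of the ample class on the permutohedral variety given by the polytope $\sum_{i<j}\Delta_{ij}+15(-\Delta_E)$. By Theorem~\ref{thm:llpp}, the coefficient of $q$ in its Snapper polynomial is $21\cdot16-\frac32\cdot225=-\frac32$.
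\end{example}

\section{The complexity of magic positivity}

We attach a graph to a fixed polytope in such a way that the sign of a single coefficient decides magic positivity. Recovering a count from such signs by successive approximation follows the strategy of Goldberg and Jerrum for the Tutte polynomial \cite{GJ}.

Let $V=\{0,1,\dots,10\}$. Let $H$ be a connected loopless multigraph on $r+1$ vertices, with positive integer edge weights $w_e$, whose vertex set meets $V$ exactly in $\{0,4\}$. Put
\[
 P_H=\Delta_{\{0,1,2,3\}}+8\Delta_V+\sum_{e\in H}w_e\Delta_e .
\]
Let $C_H(q)$ be the sum of $\prod_{e\in I}(w_eq)$ over the forests $I$ of $H$ that connect $0$ to $4$, and let $D_H(q)$ be the same sum over all other forests. Their degrees are $r$ and $r-1$.

\begin{lemma}\label{lem:gadget}
The magic transform of the Ehrhart polynomial of $P_H$ is a positive multiple of $R_H(y)\prod_{j=1}^6\big(j+(8-j)y\big)$, where
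\[
 R_H(y)=(630+1049y-24y^2-23y^3)\,m(D_H;y)+(630+1175y+20y^2)\,m(C_H;y).
\]
\end{lemma}

\begin{proof}
A dragon Hall--Rado tuple consists of multiplicities $k$ on $\{0,1,2,3\}$ and $k'$ on $V$, and a set $I$ of edges. The inequalities involving only edges say that $I$ is a forest. Identifying the vertices of $V$ creates one cycle in $I$ if $I$ connects $0$ to $4$, and none otherwise. Identifying $0,1,2,3$ creates no cycle. So the remaining inequalities say that $k\le3$, and that $k+k'\le9$ in the first case and $k+k'\le10$ in the second. By \eqref{eq:hockey},
\[
 \Ehr(P_H;q)=g_{10}D_H+g_9C_H,\qquad g_e(q)=\sum_{k=0}^3q^{(k)}\binom{8q+e-k}{e-k}.
\]
With $b(q)=(q+1)\binom{8q+6}{6}$, we have
\begin{align*}
 g_9&=b\cdot\Big(\frac{(8q+7)(8q+9)}{63}+\frac{3q(8q+7)}{14}+\frac{q(q+2)}6\Big),\\
 g_{10}&=b\cdot\frac{8q+7}{7}\cdot\Big(\frac{(8q+9)(8q+10)}{90}+\frac{q(8q+9)}9+\frac{q(q+1)}2+\frac{q(q+2)}6\Big).
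\end{align*}
The magic transforms of the two quadratics in parentheses are $(126+235y+4y^2)/126$ and $(90+137y-23y^2)/90$. The lemma follows by multiplicativity.
\end{proof}

\begin{example}\label{ex:counter}
Let $H$ be a single edge of weight $1$. Then $m(D_H;y)=1$ and $m(C_H;y)=y$, so $R_H$ has leading coefficient $-3$. Hence
\[
 P_H=\Delta_{\{0,1,2,3\}}+\Delta_{\{0,4\}}+8\Delta_{\{0,\dots,10\}}
\]
is not magic positive. Its weight is itself a dragon Hall--Rado tuple, of total $10$, so it is spanning. The only unfilled flat is $\{0,1,2,3\}$, whose weight is its capacity minus $2$. Thus the bound in Theorem~\ref{thm:general} is sharp. Forgetting the coordinate $0$ turns $P_H$ into a sum of ten simplices $\conv(\{0\}\cup\{e_i:i\in I\})$ in $\R^{10}$ that contains $(1,\dots,1)$.
\end{example}

Write $m(D_H;y)=\sum_i\alpha_iy^i$ and $m(C_H;y)=\sum_i\beta_iy^i$.

\begin{lemma}\label{lem:threshold}
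Suppose that all $w_e\ge2$, that $\sum_e1/(w_e-1)\le6$, and that $C_H$ is magic positive. Then $P_H$ is magic positive if and only if $20\beta_r\ge23\alpha_{r-1}$.
\end{lemma}

\begin{proof}
The coefficient of $y^{r+2}$ in $R_H$ is $20\beta_r-23\alpha_{r-1}$, and there are no higher terms. So the inequality is necessary. Assume that it holds.

The polynomial $D_H$ is the weighted independence polynomial of the graphic matroid obtained by identifying $0$ and $4$ in $H$. A shelling writes $m(D_H;y)$ as a sum of products of $r-1$ factors, each of the form $w_ey$ or $1+(w_e-1)y$, with distinct edges $e$ in each product \cite[Section 2.2]{Li}. Read from the top degree down, the coefficients of such a product are proportional to the elementary symmetric functions $\mathrm e_0,\mathrm e_1,\dots$ of some of the numbers $1/(w_e-1)$. Since $\mathrm e_{i+1}\le\mathrm e_1\mathrm e_i$, we obtain $0\le\alpha_{i-1}\le6\alpha_i$ for $i\le r-1$.

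For $i\le r-1$, the coefficient of $y^{i+1}$ in $R_H$ is therefore at least $(1049-24\cdot6-23\cdot36)\alpha_i\ge0$. The coefficient of $y^{r+1}$ is at least $1175\beta_r-(24+23\cdot6)\alpha_{r-1}$, which is nonnegative because $\beta_r\ge\alpha_{r-1}$. So $R_H$ has nonnegative coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Counting the forests of a connected graph is $\#\mathsf P$-hard \cite{JVW}. We do it in polynomial time with an oracle for magic positivity.

Let $G$ be a connected loopless multigraph with at most $\ell$ edges and with $s+1\ge2$ vertices, and put $u=4^{\ell+1}$. Let $f_G(q)=\sum_Iq^{|I|}$, summed over the forests of $G$. Fix distinct vertices $a,b$, and let $c_G(q)=\sum_ic_iq^i$ be the part of this sum coming from forests that connect $a$ to $b$. Then $f_G-c_G=f_{G/ab}$, where $G/ab$ is obtained by identifying $a$ with $b$ and deleting loops.

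The polynomial $c_G(uq)$ is magic positive. Indeed, its $i$th magic coefficient is
\[
 \sum_{j\le i}(-1)^{i-j}\binom{s-j}{i-j}c_ju^j .
\]
If $c_i=0$, then $c_j=0$ for all $j\le i$, because forests extend to spanning trees. Otherwise the sum is at least $u^i-4^\ell u^{i-1}>0$. Moreover, $f_G$ and $c_G$ have the same leading coefficient, the number of spanning trees. Both $f_G(-u)/(-u)^s$ and $c_G(-u)/(-u)^s$ differ from this positive integer by at most $2^\ell/u\le1/8$. Hence
\[
 \gamma=\frac{f_G(-u)}{c_G(-u)}\in\Big[\frac79,\frac97\Big],\qquad\text{and}\qquad \xi=\frac{3}{23\gamma}\in\Big(\frac1{16},1\Big).
\]

Let $W_1,\dots,W_h$ be a list of numbers $2^j$ with $j\ge1$, in which each occurs at most three times. Form $H$ from a path with edge weights $W_1,\dots,W_h$, running from $0$ to $a$, followed by $G$ with all edge weights $u$ and with $b=4$. Then
\[
 C_H(q)=c_G(uq)\prod_i(W_iq),\qquad C_H(q)+D_H(q)=f_G(uq)\prod_i(1+W_iq).
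\]
In particular, $C_H$ is magic positive and $\beta_r>0$. Also
\[
 \sum_e\frac1{w_e-1}\le3\sum_{j\ge1}\frac1{2^j-1}+\frac{\ell}{u-1}\le5+1,
\]
so Lemma~\ref{lem:threshold} applies. Evaluating at $q=-1$ gives
\[
 1-\frac{\alpha_{r-1}}{\beta_r}=\frac{C_H(-1)+D_H(-1)}{C_H(-1)}=\gamma\pi,\qquad\text{where }\pi=\prod_i\Big(1-\frac1{W_i}\Big).
\]
Thus $P_H$ is magic positive if and only if $\pi\ge\xi$.

Start with the empty list. For $j=1,\dots,L$, append $2^j$ up to three times, as long as the oracle confirms that $\pi\ge\xi$ remains true. After stage $j$ we have
\[
 (1-2^{-j})\pi<\xi\le\pi .
\]
For $j=1$ this holds because $\xi>1/16$. It persists because $(1-2^{-j-1})^3<1-2^{-j}$. So $3L$ queries determine $\xi$ to within $2^{-L}$. The rational number $\xi$ has $O(\ell^2)$ bits, so with $L=O(\ell^2)$ it can be recovered exactly by continued fractions. This gives
\[
 \frac{f_{G/ab}(-u)}{f_G(-u)}=1-\frac1\gamma .
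\]

Repeat the procedure, with the same $u$, until the graph has a single vertex and its forest polynomial is $1$. The product of the ratios is $1/f_G(-u)$. The coefficients of $f_G$ lie in $[0,u)$, so they are the digits of $f_G(-u)$ in base $-u$. Their sum is the number of forests of $G$.
\end{proof}

\end{document}
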